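\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\HUS}{\mathcal H(\mathbb U_S)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary dynamics and Urysohn spaces]{Boundary dynamics, mixed identities and homogeneous actions on Urysohn spaces}
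\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group have an action of general type on a hyperbolic space which is faithful on the limit set. We prove that the group embeds densely in the isometry group of one, or of every, bounded countable Urysohn space if and only if its action on the limit set is topologically free. For unbounded Urysohn spaces, dense embeddings exist when the action is acylindrical, but we construct an amalgam of free groups over a highly core-free subgroup which has none. Finally, the countable groups which embed densely in the isometry group of the complete Urysohn space, or of the Urysohn sphere, are exactly the mixed identity free ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable group is \emph{highly transitive} when it embeds densely in the symmetric group of a countably infinite set. Many such groups come from negative curvature. Hull and Osin \cite{HO} proved that acylindrically hyperbolic groups with trivial finite radical are highly transitive. Gelander, Glasner and So\u{\i}fer \cite{GGS} treated the unbounded, center-free, non virtually solvable countable subgroups of $\mathrm{SL}_2$ over a local field. Fima, Le Ma\^itre, Moon and Stalder \cite{FLMS} showed that a group with a faithful minimal action of general type on a tree is highly transitive exactly when its action on the boundary is topologically free.

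The infinite set is the simplest of the countable Urysohn spaces $\U_S$, which are indexed by distance sets $S$. It corresponds to $S=\{0,1\}$, while $\{0,1,2\}$ gives the random graph and $\Q^+$ the rational Urysohn space. Following Fima, Le Ma\^itre, Melleray and Moon \cite{FLMM}, call an isometric action on $\U_S$ \textbf{homogeneous} if each finite partial isometry is the restriction of a group element, and let $\HUS$ be the class of countable groups with a faithful homogeneous action on $\U_S$. These are the countable groups which embed densely in $\Iso(\U_S)$.

The main theorem of \cite{FLMM} concerns a countable group acting on a non-trivial tree, with edge stabilizers highly core-free in the adjacent vertex stabilizers. It states that such a group belongs to $\HUS$ for every \emph{bounded} $S$. For $S=\Q^+$, that paper covers free products of two infinite groups. Later, Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} found many locally finite groups in $\HUS$, and showed that all groups in $\HUS$ are mixed identity free (MIF) when $|S|\geq3$. Whether the method of \cite{FLMS} extends to bounded Urysohn spaces was left open in \cite[Sec.~1.5]{FLMS}.

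\begin{question}
Which groups acting on trees, or more generally on hyperbolic spaces, belong to $\HUS$? Does the answer depend on $S$?
\end{question}

For bounded $S$ we obtain a necessary and sufficient condition. Neither the space nor the action is assumed to be proper.

\begin{thmi}[see Section \ref{s:bounded}]\label{A}
Let $\Gamma$ be a countable group with an action of general type on a geodesic hyperbolic space, and assume that $\Gamma$ acts faithfully on its limit set $\Lambda$. The following are equivalent.
\begin{enumerate}
\item The action on $\Lambda$ is topologically free.
\item $\Gamma\in\HUS$ for every bounded distance set $S$.
\item $\Gamma\in\HUS$ for some distance set $S$.
\item $\Gamma$ is MIF.
\end{enumerate}
\end{thmi}

Our contribution is $(1)\Rightarrow(2)$. The equivalence of (1) and (4) is due to Rybak \cite{Ryb}, and $(3)\Rightarrow(1)$ follows from \cite{Ryb,EGLM}. The implication $(1)\Rightarrow(2)$ appears to be new even for $S=\{0,1\}$, where it contains the existence theorems of \cite{HO} and \cite{FLMS} quoted above.

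\begin{cori}\label{trees}
Let $\Gamma$ be a countable group with a faithful minimal action of general type on a tree, and let $S$ be a bounded distance set. Then $\Gamma\in\HUS$ if and only if no non-trivial element fixes a half-tree pointwise.
\end{cori}

The hypothesis of the main theorem of \cite{FLMM} implies these conditions (see \cite[Sec.~1.4]{FLMS}). New examples include the i.c.c.\ non-solvable Baumslag--Solitar groups, whose boundary actions are topologically free by \cite{FLMS}, and $\mathrm{PSL}_2(\Q)$. Theorem \ref{A} also applies to the simple Kac--Moody groups studied in \cite{Ryb}.

Under an acylindricity assumption, all distance sets can be reached.

\begin{thmi}[see Section \ref{s:unbounded}]\label{B}
Every countable acylindrically hyperbolic group with trivial finite radical belongs to $\HUS$ for every distance set $S$, bounded or not.
\end{thmi}

One would like to delete the word ``bounded'' from Theorem \ref{A}. This is impossible, even under the original hypothesis of \cite{FLMM}.

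\begin{thmi}[see Section \ref{s:example}]\label{C}
There is a finitely generated group $\Gamma=G_0*_CG_1$, with $G_0,G_1$ free and $C$ highly core-free in both, such that $\Gamma\in\HUS$ if and only if $S$ is bounded.
\end{thmi}

In particular, the automorphism group of the random graph and the isometry group of the rational Urysohn space do not have the same countable dense subgroups. The problem of distinguishing the groups $\Iso(\U_S)$ in this way is raised in \cite{FLMM} and \cite{EGLM}, where only the case $|S|=2$ is separated from the others.

The obstruction disappears after completion, and no geometric hypothesis is needed any more. Let $\U$ be the complete Urysohn space and $\U_1$ the Urysohn sphere.

\begin{thmi}[see Section \ref{s:complete}]\label{D}
For a countable group $\Gamma$, the following are equivalent: $\Gamma$ embeds densely in $\Iso(\U)$; $\Gamma$ embeds densely in $\Iso(\U_1)$; $\Gamma$ is MIF.
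\end{thmi}

It is asked in \cite{FLMM} whether each countable dense subgroup of $\Iso(\U)$ lies in $\mathcal H(\U_{\Q^+})$, and likewise for the sphere. Both answers are negative (Corollary \ref{c:pgroup}). We do not know whether $\HUS$ is the same for all bounded $S$ with $|S|\geq3$, and we have no necessary and sufficient condition to replace Theorem \ref{A} when $S$ is unbounded.

Our actions come from left-invariant pseudometrics on $\Gamma$, obtained as limits of weighted word pseudometrics. To prescribe the distances between finite sets $A$ and $gB$, we add the elements $a\inv gb$ as generators, with the desired distances as costs. When all costs are zero, this is the method of enlarging a point stabilizer used by Hickin, Chaynikov, and Hull and Osin \cite{Hic,Cha,HO}; see also \cite{GGS}. Step by step constructions of invariant Urysohn metrics on abelian groups are due to Cameron and Vershik \cite{CV} and to Doucha \cite{Dou}. The point here is to choose $g$ so that no shortcut appears. This is possible as long as the balls of the current pseudometric have a small limit set, and we show that this property survives each step. We aim $g$ at boundary points with trivial stabilizers, an idea also used by Ozawa \cite{Oza}.

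Section \ref{s:prelim} gathers the results we quote, and Section \ref{s:weights} contains the general construction. We apply it to bounded, unbounded and complete Urysohn spaces in Sections \ref{s:bounded}, \ref{s:unbounded} and \ref{s:complete}. The last section is devoted to the example.

\section{Preliminaries}\label{s:prelim}

\subsection{Urysohn spaces}

A \textbf{distance set} is a countable set $S\subseteq[0,\infty)$ containing $0$ and some other element, such that $\min(s+s',M)\in S$ for all $s,s'\in S$. Here and throughout, $M=\sup S\in(0,\infty]$. Note that $M\in S$ when $S$ is bounded.

A function $k$ on a finite subset $A$ of a metric space is \textbf{Kat\v etov} if
\[
|k(a)-k(a')|\leq d(a,a')\leq k(a)+k(a')\qquad(a,a'\in A),
\]
and a point $y$ \textbf{realizes} $k$ if $d(y,a)=k(a)$ for all $a\in A$. We use the same terms for pseudometrics. The space $\U_S$ is the unique nonempty countable $S$-valued metric space in which every $S$-valued Kat\v etov function on a finite set is realized. The group $\Iso(\U_S)$ has the topology of pointwise convergence on the discrete set $\U_S$. Every homogeneous action on $\U_S$ is transitive and primitive \cite[Sec.~8.1]{FLMM}.

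The spaces $\U$ and $\U_1$ are the completions of $\U_S$ for $S=\Q^+$ and $S=\Q\cap[0,1]$. They realize all real Kat\v etov functions $k\leq M$ on finite sets, and their finite partial isometries extend to isometries. Their isometry groups have the topology of pointwise convergence for the metric.

\subsection{Mixed identities}

Let $W$ be a subset of a group $\Gamma$. A \textbf{$W$-word} of length $n\geq0$ is an element
\[
\omega=w_0t^{\eps_1}w_1\cdots t^{\eps_n}w_n\in\Gamma*\la t\ra,\qquad w_i\in W,\quad\eps_i=\pm1,
\]
which is reduced: if $0<i<n$ and $w_i=1$, then $\eps_i=\eps_{i+1}$. Substituting $g\in\Gamma$ for $t$ gives an element $\omega(g)\in\Gamma$. The group $\Gamma$ is \textbf{MIF} if for each $\Gamma$-word $\omega$ of positive length there is $g$ with $\omega(g)\neq1$. In a countable MIF group, one can choose the same $g$ for any finite set of such words \cite[Rem.~5.1 and Prop.~5.3]{HO}.

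\begin{theorem}[\cite{EGLM}]\label{t:EGLM}
If $|S|\geq3$, every dense subgroup of $\Iso(\U_S)$ is MIF.
\end{theorem}

\subsection{Actions on hyperbolic spaces}

Let $\Gamma$ act by isometries on a geodesic hyperbolic space $(X,d_X)$ with base point $o$. We write $(x|y)$ for the Gromov product at $o$, extended to $X\cup\partial X$. We fix $\delta$ such that triangles are $\delta$-slim and $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ on $X\cup\partial X$. The sets $\{x:(x|\xi)>r\}$ form a neighborhood basis at $\xi\in\partial X$. When a group element $\gamma$ is used as a point of $X$, it stands for $\gamma o$. With $|x|=d_X(o,x)$, we have for $x\in X$
\begin{equation}\label{e:gromov}
(\gamma|\gamma x)=|\gamma|-(\gamma\inv|x),\qquad|\gamma x|=|\gamma|+|x|-2(\gamma\inv|x).
\end{equation}

For $W\subseteq\Gamma$, let $L(W)$ be the set of points of $\partial X$ in the closure of $Wo$. The \textbf{limit set} is $\Lambda=L(\Gamma)$. The operation $L$ commutes with finite unions, and $L(\gamma W\gamma')=\gamma L(W)$. A boundary point outside $L(W)$ has a neighborhood $U$ such that $(w|x)$ is bounded for $w\in W$ and $x\in U$.

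We call $W$ \textbf{proper} if $\{w\in W:|w|\leq r\}$ is finite for all $r$. A subgroup is \textbf{undistorted} if it is finitely generated and its orbit map into $X$ is a quasi-isometric embedding. It is then proper, and its orbit is quasiconvex by the Morse lemma.

The action is of \textbf{general type} if there are two loxodromic elements with no common fixed point in $\partial X$. In that case $\Lambda$ has no isolated point, and the pairs of fixed points $(h^+,h^-)$ of loxodromic elements are dense in $\Lambda\times\Lambda$ \cite[Sec.~7.4]{DSU}. Since $\partial X$ is completely metrizable \cite[Prop.~6.2]{BS}, $\Lambda$ is a Baire space. The action on $\Lambda$ is \textbf{topologically free} if the fixed set of each non-trivial element has empty interior in $\Lambda$.

\begin{theorem}[{\cite[Thm.~B and Cor.~J]{Ryb}}]\label{t:Ryb}
Assume that $\Gamma\curvearrowright X$ is of general type and faithful on $\Lambda$. Then $\Gamma$ is MIF if and only if the action on $\Lambda$ is topologically free. If this fails, $\Gamma$ has no faithful $4$-transitive action.
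\end{theorem}

\section{Invariant pseudometrics built from finite data}\label{s:weights}

In this section $\Gamma$ is any countable group and $S$ is any distance set.

\subsection{Weights and joinings}

A \textbf{weight} is a finite set $p\subseteq\Gamma\times S$. We think of $(\gamma,s)\in p$ as a generator $\gamma$ with \emph{cost} $s$, and set
\[
\ell_p(x)=\min\Big(M,\ \inf\Big\{\sum_{i=1}^ns_i\ :\ n\geq 0,\ x=\gamma_1^{\pm1}\cdots\gamma_n^{\pm1},\ (\gamma_i,s_i)\in p\Big\}\Big).
\]
There are finitely many costs, so a finite infimum is attained and $\ell_p$ takes its values in $S\cup\{M\}$. Then $d_p(x,y)=\ell_p(x\inv y)$ is a left-invariant pseudometric, which may take the value $\infty$ if $M=\infty$. Put
\[
B_p(r)=\{x:\ell_p(x)<r\},\qquad\Delta_p=\{x:\ell_p(x)=0\}.
\]
The subgroup $\Delta_p$ is generated by the generators of cost zero. By a \textbf{radius} we mean the number $M$ if $M<\infty$, and any positive real number if $M=\infty$.

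\begin{definition}
Let $d$ be a left-invariant pseudometric on $\Gamma$, and let $A,B\subseteq\Gamma$ be finite and nonempty. A \textbf{joining} for $d$ is a map $f\colon A\times B\to S$ which is Kat\v etov in each variable. An element $g\in\Gamma$ \textbf{realizes} $f$ if $d(a,gb)=f(a,b)$ for all $a\in A$ and $b\in B$.
\end{definition}

Fix a weight $p$, a joining $f\colon A\times B\to S$ for $d_p$, a finite symmetric set $F\supseteq A\cup B\cup\{1\}$ and a radius $R$. We call $(p,f,F,R)$ a \textbf{gluing datum}, and put $W=FB_p(R)F$. For $g\in\Gamma$, let
\[
q=p[f,g]=p\cup\{(a\inv gb,f(a,b)):a\in A,\ b\in B\}.
\]
An \textbf{expression} of $x\in\Gamma$ is a factorization
\begin{equation}\label{e:expr}
x=\gamma_0\,(u_1\inv g^{\eps_1}v_1)\,\gamma_1\cdots(u_n\inv g^{\eps_n}v_n)\,\gamma_n,
\end{equation}
where $\gamma_i\in\Gamma$, and $(u_i,v_i)$ lies in $A\times B$ if $\eps_i=1$ and in $B\times A$ if $\eps_i=-1$. Its cost is $\sum\ell_p(\gamma_i)+\sum f_i$, where $f_i$ is $f(u_i,v_i)$ in the first case and $f(v_i,u_i)$ in the second. Its \emph{word} is $w_0t^{\eps_1}\cdots t^{\eps_n}w_n$, where $w_i=v_i\gamma_iu_{i+1}\inv$ and $v_0=u_{n+1}=1$.

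\begin{lemma}\label{l:reduced}
Each $x\in B_q(R)$ has an expression of cost at most $\ell_q(x)$ whose word is a $W$-word.
\end{lemma}

\begin{proof}
Since $\ell_q(x)<M$, there are expressions of cost at most $\ell_q(x)$. Take one with $n$ minimal. All $\gamma_i$ lie in $B_p(R)$, so all $w_i$ lie in $W$. Suppose that $w_i=1$ and $\eps_{i+1}=-\eps_i$ for some $0<i<n$. Then $\gamma_i=v_i\inv u_{i+1}$, and the product of $\gamma_i$ with its two neighboring brackets is $u_i\inv v_{i+1}$. Because $f$ is a joining,
\[
d_p(u_i,v_{i+1})\leq f_i+d_p(v_i,u_{i+1})+f_{i+1}.
\]
We may therefore use $\gamma_{i-1}u_i\inv v_{i+1}\gamma_{i+1}$ as a single factor. This lowers $n$ without raising the cost, a contradiction.
\end{proof}

We say that $g$ is \textbf{free} for the gluing datum if $\omega(g)\neq1$ for every $W$-word $\omega$ whose length $n$ satisfies $1\leq n\leq1+R/\min f$. When $\min f=0$, there is no upper bound on $n$.

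\begin{lemma}\label{l:glue}
If $g$ is free, then $\min(\ell_q,R)=\min(\ell_p,R)$ on $F$, and
\[
\min(d_q(a,gb),R)=\min(f(a,b),R)\qquad(a\in A,\ b\in B).
\]
\end{lemma}

\begin{proof}
Clearly $\ell_q\leq\ell_p$ and $d_q(a,gb)\leq f(a,b)$. For the reverse inequalities, take $x\in B_q(R)$ with an expression given by Lemma \ref{l:reduced}. We have $n\min f<R$, so freeness applies to words of length at most $n+1$.

Assume that $x\in F$. Then $w_nx\inv\in W$ and $w_0g^{\eps_1}\cdots g^{\eps_n}(w_nx\inv)=1$. Hence $n=0$, and $\ell_p(x)\leq\ell_q(x)$.

Assume that $x=a\inv gb$. If $n=0$, then $g\inv(a\gamma_0b\inv)=1$, which contradicts freeness. So $n\geq1$ and
\[
g\inv(aw_0)g^{\eps_1}w_1\cdots g^{\eps_n}(w_nb\inv)=1.
\]
All coefficients lie in $W$, so this word is not reduced. Thus $aw_0=1$ and $\eps_1=1$. After cancelling, freeness gives $n=1$ and $w_1=b$. It follows that $\gamma_0=a\inv u_1$ and $\gamma_1=v_1\inv b$, so
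\[
\ell_q(x)\geq d_p(a,u_1)+f(u_1,v_1)+d_p(v_1,b)\geq f(a,b).\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{p:limit}
Let $S'$ be $S$ or $S\setminus\{0\}$. Let $\cP$ be a family of weights with costs in $S'$, containing the empty weight, with the following properties.
\begin{itemize}
\item[(P1)] For each gluing datum $(p,f,F,R)$ with $p\in\cP$ and $f$ valued in $S'$, there is a free $g$ such that $p[f,g]\in\cP$.
\item[(P2)] If $M=\infty$, then $p\cup\{(x,s)\}\in\cP$ for all $p\in\cP$, $x\in\Gamma$ and $s\in S\setminus\{0\}$.
\end{itemize}
Then $\Gamma$ has a left-invariant $S$-valued pseudometric $d$ for which every $S'$-valued joining is realized. The associated metric space is $\U_S$, and $\Gamma$ acts faithfully on it. If $S'=S$, the action is homogeneous. If $S'=S\setminus\{0\}$, then $d$ is a metric.
\end{proposition}

\begin{proof}
We build an increasing sequence of pairs $(p,E)$, starting from $(\emptyset,\{1\})$. Here $p\in\cP$, the set $E\subseteq\Gamma$ is finite, and $\ell_p$ is finite on $E$. Once an element belongs to $E$, its length will not change. There are three kinds of tasks. They form a countable set, and we run through a list in which each occurs infinitely often.

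(i) \emph{Given $x\in\Gamma$.} If $\ell_p(x)=\infty$, use (P2) to add $(x,s)$ to $p$, where $s\in S$ exceeds all values of $\ell_p$ on $E$. These values and $\Delta_p$ are unchanged. In all cases, add $x$ to $E$.

(ii) \emph{Given $f\colon A\times B\to S'$.} Do nothing unless $f$ is a joining for $d_p$. If it is, complete $(p,f)$ to a gluing datum with $F\supseteq E$. When $M=\infty$, take $R$ larger than the values of $f$ and the values of $\ell_p$ on $E$. Take $g$ as in (P1), replace $p$ by $p[f,g]$, and add $A\inv gB$ to $E$. By Lemma \ref{l:glue}, the lengths on the former set $E$ are unchanged and $g$ realizes $f$.

(iii) \emph{Given $\gamma\neq1$, when $S'=S$.} Let $g$ be free for a gluing datum consisting of $p$, the zero joining on $\{1\}\times\{1\}$, the set $\{1,\gamma,\gamma\inv\}$ and some radius. For each $h\in\Delta_p$, the element $t\inv\gamma th$ is a $W$-word. Hence $g\inv\gamma g\notin\Delta_p$. Keep $p$, and perform (i) with $x=g\inv\gamma g$.

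The pseudometrics $d_p$ stabilize pointwise to an $S$-valued left-invariant pseudometric $d$. An $S'$-valued joining for $d$ is a joining for $d_p$ at all late stages, so it is realized. Taking $B=\{1\}$, we see that the associated metric space is $\U_S$; note that a Kat\v etov function which vanishes at a point is realized by that point.

If $S'=S\setminus\{0\}$, every $\Delta_p$ is trivial, so $d$ is a metric and the action is free. If $S'=S$, the action is faithful by (iii). In this case, lift a finite partial isometry to a $d$-preserving map $\varphi\colon B\to\Gamma$ with $B$ finite. Then $f(a,b)=d(a,\varphi(b))$ is a joining on $\varphi(B)\times B$. Any $g$ realizing it satisfies $d(\varphi(b),gb)=0$ for all $b\in B$.
\end{proof}

\section{Actions on bounded Urysohn spaces}\label{s:bounded}

In this section $\Gamma$ is countable, $\Gamma\curvearrowright X$ is of general type, and the action on $\Lambda$ is topologically free.

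\begin{theorem}\label{t:bounded}
We have $\Gamma\in\HUS$ for every bounded distance set $S$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{A} and Corollary \ref{trees}]
Theorem \ref{t:bounded} is $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Theorem \ref{t:Ryb} gives $(1)\Leftrightarrow(4)$, and $(3)\Rightarrow(1)$ when $|S|=2$. Theorem \ref{t:EGLM} gives $(3)\Rightarrow(4)$ when $|S|\geq3$. For a faithful minimal action of general type on a tree, $\Lambda$ is the whole boundary and the action on it is faithful. It is topologically free exactly when no non-trivial element fixes a half-tree pointwise \cite{FLMS}.
\end{proof}

We shall apply Proposition \ref{p:limit} to the following weights. The definition and the three lemmas below hold for an arbitrary distance set.

\begin{definition}
A weight $p$ is \textbf{tame} if $\Delta_p$ is undistorted, $L(\Delta_p)\neq\Lambda$, and $B_p(R)$ is proper for every radius $R$.
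\end{definition}

\begin{lemma}\label{l:meager}
If $p$ is tame and $R$ is a radius, then $L(B_p(R))$ is meager in $\Lambda$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_p$. We first check that the closed set $L(\Delta)$ is nowhere dense. Pick $\zeta\in\Lambda\setminus L(\Delta)$. The products $(h\inv|x)$ are bounded for $h\in\Delta$ and $x$ near $\zeta$. By \eqref{e:gromov}, $(h|h\zeta)\geq|h|-K$ for some constant $K$. So if $h_n\in\Delta$ tends to $\xi\in L(\Delta)$, then $h_n\zeta\to\xi$. Since $h_n\zeta\in\Lambda\setminus L(\Delta)$, the point $\xi$ is not interior to $L(\Delta)$.

Next, we claim that for $V\subseteq\Gamma$,
\begin{equation}\label{e:product}
V\Delta\text{ proper}\quad\Longrightarrow\quad L(V\Delta)\subseteq L(V)\cup\Gamma L(\Delta).
\end{equation}
Let $x_n\in v_n\Delta$ tend to $\xi\in\partial X$, with $v_n\in V$. If $(v_n|x_n)$ is unbounded, a subsequence of $(v_n)$ tends to $\xi$. Otherwise the geodesics $[v_n,x_n]$ pass at bounded distance from $o$. By quasiconvexity of $\Delta o$, there are $y_n\in v_n\Delta$ with $|y_n|$ bounded. By properness, $y_n$ equals a fixed $y$ along a subsequence. Then $x_n\in y\Delta$ along that subsequence, so $\xi\in yL(\Delta)$. This proves \eqref{e:product}.

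Let $0<r\leq R$. Isolating the last generator of positive cost in a product gives
\[
B_p(r)=\Delta\ \cup\bigcup_{(\gamma,s)\in p,\ 0<s<r,\ \eps=\pm1}B_p(r-s)\gamma^{\eps}\Delta.
\]
This is a finite union of subsets of the proper set $B_p(R)$. Let $\eta>0$ be a lower bound for the positive costs in $p$. Induction on $\lceil r/\eta\rceil$ and \eqref{e:product} show that $L(B_p(r))\subseteq\Gamma L(\Delta)$. The latter set is meager, as $\Gamma$ is countable.
\end{proof}

\begin{lemma}\label{l:pingpong}
Let $W\subseteq\Gamma$ be symmetric and proper, with $L(W)$ meager in $\Lambda$. There is $g\in\Gamma$ such that every $W$-word $\omega=w_0t^{\eps_1}\cdots t^{\eps_n}w_n$ satisfies
\begin{equation}\label{e:length}
|\omega(g)|\geq n+\sum_{i=0}^n|w_i|,
\end{equation}
and such that the set $W_g$ of all these elements $\omega(g)$ satisfies $L(W_g)\neq\Lambda$.
\end{lemma}

\begin{proof}
The points of $\Lambda$ with non-trivial stabilizer form a meager set, and so does each orbit. We may thus pick $\xi_{-1},\xi_0,\xi_1\in\Lambda\setminus L(W)$ with trivial stabilizers and in distinct orbits. We claim that these points have open neighborhoods, with traces $U_i$ on $X$, such that for some constant $K$, all $w\in W$, $x\in U_i$ and $y\in U_j$ satisfy
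\begin{itemize}
\item[(a)] $(w|x)\leq K$;
\item[(b)] $(x|wy)\leq K$, unless $i=j$ and $w=1$.
\end{itemize}
Since $\xi_i\notin L(W)$, we can arrange (a) with some constant $K_0$. If $|w|>2K_0+\delta$, then $(w|wy)>K_0+\delta$ by \eqref{e:gromov}. As $(w|x)\leq K_0$, hyperbolicity forces $(x|wy)\leq K_0+\delta$. Only finitely many $w\in W$ remain. For each of them $w\xi_j\neq\xi_i$, except in the excluded case, so (b) holds after shrinking the neighborhoods and enlarging the constant.

Choose a loxodromic element $h$ with $h^+$ and $h^-$ in the chosen neighborhoods of $\xi_1$ and $\xi_{-1}$. A large power $g$ of $h$ satisfies $|g|\geq6K+1$ and
\begin{equation}\label{e:shadow}
\{y\in X:(y|g^\eps)\geq|g|-K\}\subseteq U_\eps\qquad(\eps=\pm1).
\end{equation}
In particular $g^\eps\in U_\eps$.

Consider a $W$-word of length $n\geq1$, and let $v=g^{\eps_1}w_1\cdots g^{\eps_n}w_n$. We show by induction on $n$ that
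\[
v\in U_{\eps_1}\quad\text{and}\quad|v|\geq n(|g|-4K)+\sum_{i=1}^n|w_i|.
\]
Write $v=g^{\eps_1}w_1v'$. We have $(g^{-\eps_1}|w_1v')\leq K$. This follows from (a) if $n=1$. If $n>1$ it follows from (b), because $v'\in U_{\eps_2}$ and the word is reduced. By \eqref{e:gromov} and \eqref{e:shadow}, $v\in U_{\eps_1}$. Also $(w_1\inv|v')\leq K$, so \eqref{e:gromov} gives $|v|\geq|g|+|w_1|+|v'|-4K$. This completes the induction.

By (a), $|w_0v|\geq|w_0|+|v|-2K$, which yields \eqref{e:length}. The case $n=0$ of \eqref{e:length} is trivial. Finally, (a) and (b) give $(x|\omega(g))\leq K$ for all $x\in U_0$ and all $W$-words $\omega$. Hence $\xi_0\notin L(W_g)$.
\end{proof}

\begin{lemma}\label{l:step}
Let $(p,f,F,R)$ be a gluing datum with $p$ tame. There is a free $g$ such that, for $q=p[f,g]$, the group $\Delta_q$ is undistorted, $L(\Delta_q)\neq\Lambda$, and $B_q(R)$ is proper.
\end{lemma}

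\begin{proof}
The set $W=FB_p(R)F$ is symmetric and proper, and $L(W)$ is meager by Lemma \ref{l:meager}. Take $g$ from Lemma \ref{l:pingpong}. By \eqref{e:length}, $g$ is free and $W_g$ is proper. Lemma \ref{l:reduced} gives $\Delta_q\subseteq B_q(R)\subseteq W_g$, which proves the last two assertions.

Let $\|\cdot\|$ be the word length on $\Delta_q$ for the generators of cost zero. Since $\Delta_p$ is undistorted, there is $\lambda$ such that $\|\gamma\|\leq\lambda(|\gamma|+1)$ for all $\gamma\in\Delta_p$. Let $\kappa=\max_{u\in F}|u|$. By Lemma \ref{l:reduced}, each $x\in\Delta_q$ has an expression \eqref{e:expr} of cost zero whose word is a $W$-word. Its brackets are generators of cost zero or their inverses, and $\gamma_i\in\Delta_p$ with $|\gamma_i|\leq|w_i|+2\kappa$. Hence
\[
\|x\|\leq n+\lambda\sum_{i=0}^n(|w_i|+2\kappa+1).
\]
By \eqref{e:length}, this is at most a constant multiple of $|x|+1$. So $\Delta_q$ is undistorted.
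\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
The empty weight is tame. When $S$ is bounded, $M$ is the only radius, so Lemma \ref{l:step} says that the tame weights satisfy (P1) with $S'=S$. Condition (P2) is void, and Proposition \ref{p:limit} applies.
\end{proof}

\section{The unbounded case}\label{s:unbounded}

When $M=\infty$, Lemma \ref{l:step} controls one ball of the new weight, and we need to control all of them. Recall that $\Gamma\curvearrowright X$ is \textbf{acylindrical} if for each $\rho$ there are $D$ and $N$ such that, whenever $d_X(x,y)\geq D$, at most $N$ elements move both $x$ and $y$ by at most $\rho$. A group is \textbf{acylindrically hyperbolic} if it has an acylindrical action of general type on a geodesic hyperbolic space \cite{Osi}.

\begin{lemma}\label{l:acyl}
Assume that $\Gamma\curvearrowright X$ is acylindrical. If $p$ is a weight and $\Delta_p$ is undistorted, then $B_p(R)$ is proper for every radius $R$.
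\end{lemma}

\begin{proof}
Write $\Delta=\Delta_p$. We have $B_p(R)\subseteq(\Delta F)^m\Delta$ for some $m$ and some finite set $F\ni1$. Call $V\subseteq\Gamma$ \emph{starlike} if there is $K$ such that every geodesic $[o,v]$ with $v\in V$ lies in the $K$-neighborhood of $Vo$. It suffices to show that if $V$ is proper and starlike, then so are $VF$ and $V\Delta$. Both are starlike because triangles are slim, and $VF$ is clearly proper.

To see that $V\Delta$ is proper, fix $r$, and let $K$ be a starlikeness constant for both $V$ and $\Delta$. Put $\rho=r+\delta+2K$, and let $D$ be the acylindricity constant for $2\rho$. Consider $x=vh$ with $v\in V$, $h\in\Delta$ and $|x|\leq r$. If $|h|<D+K$, then $|v|<D+K+r$, which leaves finitely many possibilities for $x$.

Otherwise, let $y$ be the point of a geodesic $[o,h\inv]$ at distance $D+K$ from $o$. Pick $u\in\Delta$ with $d_X(y,u)\leq K$, so that $D\leq|u|\leq D+2K$. The point $xy$ lies on a geodesic $[x,v]$, hence within $r+\delta$ of $[o,v]$. So there is $u'\in V$ with $d_X(xu,u')\leq\rho$. The lengths of $u$ and $u'$ are bounded independently of $x$, so only finitely many pairs $(u,u')$ occur. If $x$ and $x'$ give the same pair, then $x\inv x'$ moves both $o$ and $uo$ by at most $2\rho$. By acylindricity, each pair comes from finitely many $x$.
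\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take an acylindrical action of general type. By acylindricity, the kernel of the action on $\Lambda$ is finite, hence trivial. The group is MIF \cite[Cor.~5.10]{HO}, so the action on $\Lambda$ is topologically free by Theorem \ref{t:Ryb}. By Lemma \ref{l:acyl}, a weight $p$ is tame as soon as $\Delta_p$ is undistorted and $L(\Delta_p)\neq\Lambda$. Lemma \ref{l:step} therefore gives (P1) for the tame weights, with $S'=S$. Condition (P2) holds because a generator of positive cost does not change $\Delta_p$. We conclude by Proposition \ref{p:limit}.
\end{proof}

\section{The complete case}\label{s:complete}

Let $S$ be $\Q^+$ or $\Q\cap[0,1]$, and let $Y$ be the completion of $\U_S$. Theorem \ref{D} is the conjunction of Propositions \ref{p:dense} and \ref{p:MIF}. We first record a consequence.

\begin{corollary}\label{c:pgroup}
There is a countable locally finite $2$-group which embeds densely in $\Iso(\U)$ and in $\Iso(\U_1)$, but has no homogeneous action on any countable Urysohn space.
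\end{corollary}

\begin{proof}
If $P$ is a finite $2$-group, then $P*\Z$ is residually a finite $2$-group \cite{Gru}. So, given a $P$-word $\omega$ of positive length, $P$ embeds in a finite $2$-group containing some $g$ with $\omega(g)\neq1$. Repeating this so that every word is eventually treated, we get a countable locally finite $2$-group which is MIF. Theorem \ref{D} provides the dense embeddings. Maximal subgroups of a locally nilpotent group are normal \cite[12.1.5]{Rob}, hence of finite index. So this group has no primitive action on an infinite set.
\end{proof}

\begin{proposition}\label{p:dense}
Every countable MIF group $\Gamma$ has a free transitive isometric action on $\U_S$ whose extension to $Y$ has dense image in $\Iso(Y)$.
\end{proposition}

\begin{proof}
Let $S'=S\setminus\{0\}$, and let $\cP$ consist of all weights with positive costs. For a gluing datum as in (P1), the set $W$ is finite and $\min f>0$. Freeness then involves finitely many words, so free elements exist. Condition (P2) is clear. Proposition \ref{p:limit} gives a left-invariant metric $d$ on $\Gamma$, and we identify $(\Gamma,d)$ with $\U_S$.

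Let $\alpha\in\Iso(Y)$, let $B\subseteq\Gamma$ be finite and nonempty, and let $\eta>0$ be rational. Choose $\varphi\colon B\to\Gamma$ with $d(\varphi(b),\alpha(b))<\eta$ for all $b$. For $a\in\varphi(B)$ and $b\in B$, set
\[
f(a,b)=\min\Big(M,\ \eta+\min_{c\in B}\big(d(a,\varphi(c))+d(c,b)\big)\Big).
\]
This function is $1$-Lipschitz in each variable. Since $|d(\varphi(c),\varphi(c'))-d(c,c')|\leq2\eta$, the triangle inequality gives $d(a,a')\leq f(a,b)+f(a',b)$ and $d(b,b')\leq f(a,b)+f(a,b')$. So $f$ is an $S'$-valued joining, and some $g$ realizes it. As $f(\varphi(b),b)\leq\eta$, we get $d(gb,\alpha(b))<2\eta$ for all $b\in B$. Since $\Gamma$ is dense in $Y$, this proves the proposition.
\end{proof}

The converse is the analogue of Theorem \ref{t:EGLM} for $Y$. We include a proof for completeness.

\begin{lemma}\label{l:moved}
Let $\gamma\in\Iso(Y)\setminus\{1\}$, and let $k\leq M$ be a positive Kat\v etov function on a finite nonempty set $A\subseteq Y$. Then $k$ has a realization $y$ such that $\gamma y\notin A\cup\{y\}$.
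\end{lemma}

\begin{proof}
The formula $\min(M,\min_{a\in A}(k(a)+d(a,\cdot)))$ extends $k$ to a positive Kat\v etov function on $A\cup\gamma\inv A$. It is therefore enough to show that any such function $k$ has a realization moved by $\gamma$.

Assume that $\gamma$ fixes all realizations of $k$. Let $y_0$ be one of them, and let $z$ be a point moved by $\gamma$. Put $A'=A\cup\{y_0,z\}$ and fix $c$ with $\frac12\diam A'\leq c<M$. For $0<\theta<1$, the function $(1-\theta)d(z,\cdot)+\theta c$ is Kat\v etov and positive on $A'$. Let $u$ realize it, with $\theta$ so small that $\gamma u\neq u$. Then $d(y_0,u)<M$, and
\[
d(y_0,u)<d(y_0,a)+d(a,u)\qquad\text{for all }a\in A\cup\{\gamma u\}.
\]
Indeed, $d(y_0,u)\leq(1-\theta)d(y_0,a)+d(a,u)$ for $a\in A$, and $d(y_0,\gamma u)=d(y_0,u)$. Hence the function $d(y_0,\cdot)$ on $A\cup\{u,\gamma u\}$ remains Kat\v etov and at most $M$ when its value at $u$ is slightly increased. A point $y$ realizing the new function realizes $k$ and satisfies $d(y,u)\neq d(y,\gamma u)$. So $\gamma y\neq y$, a contradiction.
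\end{proof}

\begin{proposition}\label{p:MIF}
Every dense subgroup of $\Iso(Y)$ is MIF.
\end{proposition}

\begin{proof}
Word maps are continuous, so it suffices to treat $\Iso(Y)$ itself. Let $\omega=w_0t^{\eps_1}\cdots t^{\eps_n}w_n$ be reduced, with $n\geq1$. After conjugating, we may assume that $w_n=1$. Start from any point $x_n$ and the empty partial isometry $\tau$. For $i=n,\dots,1$ we extend $\tau$ and define $x_{i-1}$, assuming that $x_i$ is outside the domain of $\tau^{\eps_i}$.

Let $A$ be the set of points chosen so far. We may set $\tau^{\eps_i}(x_i)=y_i$ provided that $y_i$ realizes a certain positive Kat\v etov function on the range of $\tau^{\eps_i}$. Extend this function to a positive Kat\v etov function on $A$, and let $y_i\notin A$ realize it. Put $x_{i-1}=w_{i-1}y_i$. If $w_{i-1}\neq1$, Lemma \ref{l:moved} allows us to require that $x_{i-1}\notin A\cup\{y_i\}$. If $w_{i-1}=1$ and $i>1$, then $\eps_{i-1}=\eps_i$, and the domain of $\tau^{\eps_i}$ is contained in $A$. In both cases $x_{i-1}\notin A$ and the construction can continue.

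Any isometry $g$ extending the final $\tau$ satisfies $\omega(g)x_n=x_0\neq x_n$.
\end{proof}

\section{An example: an amalgam which detects boundedness}\label{s:example}

Recall from \cite{FLMM} that $C\leq G$ is \textbf{highly core-free} if for each finite $F\subseteq G$ there is $z\in G$ such that $(c,u)\mapsto czu$ is injective on $C\times F$ and $CzF\cap F=\emptyset$. We shall deduce Theorem \ref{C} from the following statement.

\begin{theorem}\label{t:example}
There is an amalgam $\Gamma=G_0*_CG_1$ of countable free groups, with $C$ highly core-free in both, which has the following property. For each $g\in\Gamma$ acting hyperbolically on the Bass--Serre tree, there are a finite set $F$ and an integer $N$ such that $\Gamma=(F\la g\ra)^N$.
\end{theorem}

\subsection{Point stabilizers contain hyperbolic elements}

\begin{lemma}\label{l:hyp}
Let $\Gamma$ act without inversion on a tree $T$, fixing no vertex and no end. For any homogeneous action of $\Gamma$ on $\U_S$, each point stabilizer contains an element which is hyperbolic on $T$.
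\end{lemma}

\begin{proof}
A group of elliptic automorphisms of a tree fixes a vertex or an end \cite{Tit}. So if the lemma fails, there is an equivariant map $\pi\colon\U_S\to T\cup\partial T$ with values in the vertices or the ends. It is not constant, so it is injective by primitivity. For distinct $x,y,z\in\U_S$, let $m(x,y,z)$ be the median vertex of $\pi(x),\pi(y),\pi(z)$.

Fix $r\in S\setminus\{0\}$, and call a set \emph{equilateral} if its nonzero distances all equal $r$. Since $T$ is a tree, any four distinct points can be labelled so that $m(x,y,z)=m(x,y,w)$. If they are equilateral, $\Gamma$ induces all their permutations, so the equality holds for every labelling. Thus all triples in an equilateral set have the same median.

Take two equilateral triples containing a point $x$. Their union has diameter at most $2r$. By the extension property, there is an equilateral triple whose points are at distance $r$ from every point of this union. So the two given triples have the same median, which we call $c(x)$. The map $c$ is equivariant, and $c(x)=c(y)$ when $d(x,y)=r$. By primitivity $c$ is constant. Then $\Gamma$ fixes a vertex, a contradiction.
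\end{proof}

\begin{proof}[Deduction of Theorem \ref{C}]
The group $\Gamma$ of Theorem \ref{t:example} is finitely generated. It belongs to $\HUS$ for bounded $S$, by \cite{FLMM} or by Corollary \ref{trees}. Conversely, suppose that it acts homogeneously on $\U_S$. By Lemma \ref{l:hyp}, some hyperbolic element $g$ fixes a point $x\in\U_S$. Writing $\Gamma=(F\la g\ra)^N$, we get $d(x,\gamma x)\leq N\max_{u\in F}d(x,ux)$ for all $\gamma\in\Gamma$. The action is transitive, so $S$ is bounded.
\end{proof}

\subsection{The edge group}

\begin{lemma}\label{l:edge}
There are a countable free group $G$, a subgroup $C$, and a free basis $\cB=\bigsqcup_{k\geq0}\cB_k$ of $C$ with the following properties.
\begin{enumerate}
\item Let $u_1,\dots,u_r,v_1,\dots,v_r\in G$ be such that the cosets $Cu_i$ are distinct and the cosets $Cv_i$ are distinct. For each $k$ and each finite $E\subseteq\cB$, there is $x\in G$ such that the $u_ixv_i\inv$ are $r$ distinct elements of $\cB_k\setminus E$.
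\item Each finite subset of $G$ lies in a subgroup $H$ for which there is $z\in G\setminus\{1\}$ with $\la H,z\ra=H*\la z\ra$ and $C\cap\la H,z\ra\subseteq H$.
\end{enumerate}
Moreover, $C$ is highly core-free in $G$.
\end{lemma}

\begin{proof}
Let $G$ be free on letters $s_n,z_n$ $(n\geq0)$, and let $H_n$ be generated by the letters of index less than $n$. List all tuples $(k,u_1,\dots,u_r,v_1,\dots,v_r)$, each infinitely often. We define subgroups $C_n\leq H_n$, starting from $C_0=\{1\}$. Suppose that in the $n$-th tuple the $u_i$ and $v_i$ lie in $H_n$, the cosets $C_nu_i$ are distinct, and the cosets $C_nv_i$ are distinct. Then put the elements $e_i=u_is_nv_i\inv$ into $\cB_k$, and let $C_{n+1}=\la C_n,e_1,\dots,e_r\ra$. Otherwise let $C_{n+1}=C_n$.

For $c\in C_n$, the two letters $s_n^{\pm1}$ cancel in $e_ice_j\inv$ only if $c=v_iv_j\inv$, and in $e_i\inv ce_j$ only if $c=u_iu_j\inv$. Either equality forces $i=j$ and $c=1$. Hence $C_{n+1}$ is the free product of $C_n$ with the free group on the $e_i$, and $C_{n+1}\cap\la H_n,z_n\ra=C_n$. So $C=\bigcup_nC_n$ has basis $\cB$ and satisfies $C\cap\la H_n,z_n\ra=C_n$ for all $n$. This gives (2), and (1) holds by construction.

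Given a finite set $F$, take $H$ and $z$ as in (2). For $u,u'\in F$ we have $u'u\inv z\inv\notin C$, and $zu'u\inv z\inv\notin C$ unless $u=u'$. This is high core-freeness.
\end{proof}

Given $l\in G\setminus C$, say that $a\in G$ is \textbf{$l$-generic} if the four cosets $C$, $Cl\inv$, $Ca$, $Cl\inv a$ are distinct. Every $a\in G$ is a product of two $l$-generic elements. Indeed, if $z$ is given by (2) for $\{a,l\}$, then $z\inv$ and $za$ are $l$-generic.

\subsection{Proof of Theorem \ref{t:example}}

Let $G_0$ and $G_1$ be two copies of $G$, with indices read modulo $2$. A bijection between the two copies of $\cB$ identifies the two copies of $C$, and so defines an amalgam $\Gamma=G_0*_CG_1$. We have to choose this bijection.

Call a finite or infinite sequence $(l_j)_{j\geq1}$ \emph{alternating} if $l_j\in G_j\setminus C$ for all $j$. This notion does not depend on the bijection. Let $(l_j)$ and $(l'_j)$ be alternating sequences of the same length. A \emph{chain} in $\cB_k$ for these sequences is a sequence of elements $x_j\in G_j$ such that all the elements
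\[
x_j\quad\text{and}\quad y_j=l_j\inv x_jl'_j
\]
are distinct and lie in the respective copies of $\cB_k$. Matching $y_j$ with $x_{j+1}$, whenever both exist, defines a partial bijection between the two copies of $\cB_k$. If our bijection extends it, then in $\Gamma$ we have
\begin{equation}\label{e:chain}
y_j=(l_1\cdots l_j)\inv x_1(l'_1\cdots l'_j).
\end{equation}
We choose countably many chains, each in its own $\cB_k$ with $k\geq1$.

\emph{Finite chains.} For each pair of finite alternating sequences of the same length, choose a chain. The $x_j$ are found one at a time, by applying Lemma \ref{l:edge}(1) to the tuples $(1,l_j\inv)$ and $(1,(l'_j)\inv)$.

\emph{Infinite chains.} For each alternating sequence $(l_1,\dots,l_m)$ of even length $m\geq2$, extend it periodically and set $l'_j=l_j$. Write $l=l_1$, enumerate the $l$-generic elements of $G_1$ as $a_0,a_1,\dots$, and let $b=a_0$. We choose a chain such that
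\begin{equation}\label{e:code}
x_{1+(2n+1)m}=a_n\,x_{1+2nm}\,b\inv\qquad(n\geq0).
\end{equation}
To do so, we pick the two terms in \eqref{e:code} together. Lemma \ref{l:edge}(1), applied to $(1,l\inv,a_n,l\inv a_n)$ and $(1,l\inv,b,l\inv b)$, provides $x$ such that
\[
x,\qquad l\inv xl,\qquad a_nxb\inv,\qquad l\inv(a_nxb\inv)l
\]
are distinct elements of $\cB_k$ which have not been used before. We take $x_{1+2nm}=x$. The terms whose index is not congruent to $1$ modulo $m$ are chosen as for finite chains. At each step only finitely many elements of $\cB_k$ have to be avoided.

The partial bijections defined by these chains have disjoint domains and disjoint ranges. They leave both copies of the infinite set $\cB_0$ unused. So their union extends to a bijection between the two copies of $\cB$, and this defines $\Gamma$.

Let $g\in\Gamma$ be hyperbolic. The desired property is invariant under conjugation, so we may assume that $g=l_1\cdots l_m$ for an alternating sequence of even length. Call a subset of $\Gamma$ \emph{small} if it is contained in $(F\la g\ra)^N$ for some finite $F$ and some $N$. Finite sets are small, and so are finite unions and products of small sets.

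In the infinite chain attached to $(l_1,\dots,l_m)$, equation \eqref{e:chain} gives $x_{1+nm}=g^{-n}x_1g^n$. By \eqref{e:code},
\[
a_n=x_{1+(2n+1)m}\,b\,x_{1+2nm}\inv\in\la g\ra x_1\la g\ra b\la g\ra x_1\inv\la g\ra.
\]
So the $l$-generic elements of $G_1$ form a small set. It follows that $G_1$ is small, and hence so is $C$.

Now let $(l'_1,\dots,l'_j)$ be any finite alternating sequence. Compare it with the first $j$ terms of the periodic sequence $(l_i)$. Equation \eqref{e:chain}, for the corresponding finite chain, gives
\[
l'_1\cdots l'_j\in C\,l_1\cdots l_j\,C\subseteq C\,\la g\ra\,\{l_1\cdots l_i:0\leq i<m\}\,C.
\]
So the set $P$ of all products of finite alternating sequences is small. By the normal form theorem for amalgams, $\Gamma=C\cup P\cup l_1\inv P$. Hence $\Gamma$ is small.\qed

\end{document}
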